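\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\title[Zeros of zeta functions of real Julia sets]
{Sharp lower bounds for the number of zeros of zeta functions of real quadratic and cubic Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $c<-2$, the dynamical zeta function of the Julia set of $z^2+c$ is entire and has $O(r^2)$ zeros in the disc of radius $r$. We prove the matching lower bound for every such $c$. The same result holds for every hyperbolic cubic polynomial with real Julia set, and for a two-parameter family in each higher degree. It follows that Christianson's cubic upper bound is attained by each of these maps.
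\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the rate of growth of the number of zeros of the dynamical zeta function of a real quadratic or cubic Cantor Julia set. These zeros are the Pollicott--Ruelle resonances of the system. Upper bounds for their number in large discs have been known for about twenty years. We show that these bounds are sharp for every parameter value.

We call a real polynomial $P$ of degree $m\geq 2$ \emph{admissible} if there is a compact interval $K\subset\R$, containing no critical value of $P$, such that the full complex preimage $P^{-1}(K)$ lies in the interior of $K$ in $\R$. These are the hyperbolic polynomials whose Julia set lies on the real line. For example, $z^2+c$ is admissible exactly when $c<-2$. For $\Re s$ large, set
\begin{equation}\label{eq:Z}
Z(s)=\exp\Bigl(-\sum_{p=1}^\infty\frac1p\sum_{P^p(x)=x}
\frac{|\Lambda|^{-s}}{1-\Lambda^{-1}}\Bigr),\qquad \Lambda=(P^p)'(x),
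\end{equation}
where $P^p$ is the $p$th iterate. By work of Ruelle \cite{ruelle}, $Z$ is the Fredholm determinant of a transfer operator and extends to an entire function. Let $N(r)$ be the number of its zeros with $|s|\leq r$. Zeros are always counted with multiplicity.

Strain and Zworski \cite{s-z} studied $Z$ for $z^2+c$, $c<-2$. They showed that $\log|Z(s)|\leq C(1+|s|^2)$, so that $N(r)=O(r^2)$, and they proved a finer bound in vertical strips in terms of the dimension of the Julia set. Christianson \cite{christianson} extended these estimates to hyperbolic rational maps with Cantor Julia sets. He regards the Julia set as a subset of $\R^2$, which leads to the function
\begin{equation}\label{eq:Ztilde}
\widetilde Z(s)=\exp\Bigl(-\sum_{p=1}^\infty\frac1p\sum_{P^p(x)=x}
\frac{|\Lambda|^{-s}}{|1-\Lambda^{-1}|^2}\Bigr)
\end{equation}
and to the bound $\widetilde N(r)=O(r^3)$ for its counting function.

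The known lower bounds are much smaller. The best published ones that we know of are in \cite{christianson}: a sublinear bound in strips, and a linear bound in logarithmic neighborhoods of the imaginary axis. For the analogous problem on convex co-compact hyperbolic surfaces, the optimal quadratic lower bound is a theorem of Guillop\'e and Zworski \cite{g-z}. Their proof uses the singularity of the wave trace at time zero, and no counterpart of this tool is available for a Julia set.

Let $T_m$ be the Chebyshev polynomial, $T_m(\cos\theta)=\cos m\theta$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $P$ be an admissible polynomial of degree two or three or, more generally, an admissible polynomial of the form $aT_m+b$ with $m\geq2$ and $a,b\in\R$. Then there is a constant $C$ such that
$$C^{-1}r^2\leq N(r)\leq Cr^2\qquad\text{for all } r\geq C.$$
Moreover, for some $\epsilon>0$ the lower bound remains true if we count only the zeros with $\pi/2+\epsilon\leq\arg s\leq\pi-\epsilon$.
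\end{thm}

In particular, $Z$ has order exactly two, and a positive proportion of its zeros stay away from both coordinate axes. A factorization of $\widetilde Z$ then gives the next theorem.

\begin{thm}\label{thm:cubic}
For $P$ as in Theorem \ref{thm:main}, there is a constant $C$ such that
$$C^{-1}r^3\leq \widetilde N(r)\leq Cr^3\qquad\text{for all } r\geq C.$$
\end{thm}

Theorem \ref{thm:main} settles the question of sharpness in discs for the whole family considered in \cite{s-z}. We do not settle it for general hyperbolic rational maps. Nor do our results address the conjectured fractal lower bound in strips \cite{christianson}.

The proof bounds a determinant from below along one ray, by comparison with an explicitly solvable model, and then uses function theory to produce zeros. Christiansen \cite{christiansen} used this technique for Schr\"odinger operators in even dimensions, where the model is the characteristic function of a ball and self-adjointness prevents cancellation in the determinant. Here the model is $T_m$, and we have no self-adjointness. Instead we show that at $s=-2n$ the transfer operator has at least $n+1$ nonzero eigenvalues, \emph{all} of which are exponentially large. For $z^2+c$ this yields the formula
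\begin{equation}\label{eq:value}
Z(-2n)=2(-1)^{n+1}(32|c|)^{n(n+1)/2}\bigl(1+O(n2^{-n})\bigr),\qquad n\to\infty.
\end{equation}
At these points the weight of the operator is a polynomial. Ruelle operators with a fixed rational weight were analyzed by Levin, Sodin and Yuditskii \cite{l-s-y}. See also \cite{e-l-s}, which studies zeros in the spectral variable for a fixed weight.

\section{Zeros of entire functions which are large on a ray}

The goal of this section is Proposition \ref{p:complex}. It turns a lower bound at the negative even integers into a lower bound on the number of zeros in the quadrant
$$Q=\{s\in\C:\ \Re s<0,\ \Im s>0\}.$$
We begin with the statement to which it reduces after rescaling.

\begin{lemma}\label{l:quadrant}
Let $u$ be subharmonic on $\C$, with $u(s)\leq C_0|s|^2$. Suppose that $u\geq0$ on the imaginary axis and that, for some $\kappa>0$, $u(-x)\geq\kappa x^2$ for all $x>0$. Then $u$ is not harmonic in $Q$.
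\end{lemma}

\begin{proof}
Suppose that it is. Let $s_0=e^{3\pi i/4}$ and, for $R\geq2$, let $\omega_R$ be the harmonic measure of $Q\cap\{|s|<R\}$ at $s_0$. The Riesz measure of $u$ vanishes in this domain, so the Poisson--Jensen formula \cite[Theorem 4.5.1]{ransford} gives
$$u(s_0)=\int u\,d\omega_R.$$
The map $s\mapsto-s^2$ takes the domain to the upper half disc of radius $R^2$. It takes $s_0$ to $i$ and $-x$ to $-x^2$. At the point $i$, the harmonic measure of this half disc has density
$$\frac1\pi\Bigl(\frac1{1+t^2}-\frac{R^4}{R^8+t^2}\Bigr)\geq\frac1\pi\Bigl(\frac1{1+t^2}-\frac1{R^4}\Bigr)$$
on the diameter. On the arc its density with respect to the angle is at most $CR^{-2}$. Writing $u^-=\max(-u,0)$, we obtain
$$u(s_0)\geq\frac\kappa\pi\int_0^{R^2}t\Bigl(\frac1{1+t^2}-\frac1{R^4}\Bigr)dt-\frac{C}{R^2}\int_0^{2\pi}u^-(Re^{i\theta})\,d\theta .$$
The mean of $u$ over $|s|=R$ is at least $u(0)\geq0$, and $u\leq C_0R^2$ on that circle. Hence the last integral is at most $2\pi C_0R^2$. It follows that $u(s_0)\geq(2\kappa/\pi)\log R-C$ for all $R\geq 2$, which is impossible.
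\end{proof}

\begin{prop}\label{p:complex}
Let $F$ be entire. Suppose there are constants $C_0,\kappa>0$ such that
\begin{enumerate}
\item $\log|F(s)|\leq C_0(1+|s|^2)$ for all $s\in\C$;
\item $|F(s)-1|\leq1/2$ when $\Re s\geq C_0$;
\item $\log|F(-2n)|\geq\kappa n^2$ for all sufficiently large integers $n$.
\end{enumerate}
Let $N_\epsilon(r)$ be the number of zeros of $F$ with $|s|\leq r$ and $\pi/2+\epsilon\leq\arg s\leq\pi-\epsilon$. Then there is an $\epsilon>0$ such that $N_\epsilon(r)\geq\epsilon r^2$ for all $r\geq1/\epsilon$.
\end{prop}

\begin{proof}
If the conclusion fails, then for each integer $j\geq1$ there is an $r_j\geq j$ with $N_{1/j}(r_j)<r_j^2/j$. Set $R_j=j^{-1/4}r_j$, so that $R_j\to\infty$, and set
$$u_j(s)=R_j^{-2}\log|F(R_js)|.$$
These functions are subharmonic, and $u_j(s)\leq C_0(R_j^{-2}+|s|^2)$. By (2) they tend to $0$ locally uniformly in $\Re s>0$. The compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{hormander} gives a subsequence converging in $L^1_{\rm loc}(\C)$ to a subharmonic function $u$. Along this subsequence
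\begin{equation}\label{eq:hartogs}
\limsup_{j}\ \sup_X u_j\leq\sup_X u\qquad\text{for every compact } X\subset\C.
\end{equation}

We have $u(s)\leq C_0|s|^2$ everywhere and $u=0$ in $\Re s>0$. By upper semicontinuity, $u\geq0$ on the imaginary axis. Given $x>0$, choose integers $n_j$ with $2n_j/R_j\to x$. By (3),
$$\liminf_j u_j(-2n_j/R_j)\geq\kappa x^2/4.$$
Applying \eqref{eq:hartogs} to arbitrarily small closed discs centered at $-x$, and using upper semicontinuity again, we find $u(-x)\geq\kappa x^2/4$.

Finally, let $X\subset Q$ be compact. For large $j$ it is contained in
$$\{|s|\leq j^{1/4},\ \pi/2+1/j\leq\arg s\leq\pi-1/j\}.$$
The Riesz measure of $u_j$ therefore gives $X$ mass at most $R_j^{-2}N_{1/j}(r_j)<j^{-1/2}$. So $u$ is harmonic in $Q$, contradicting Lemma \ref{l:quadrant}.
\end{proof}

\section{The zeta function as a determinant}\label{s:det}

In this section $P$ is any admissible polynomial. We recall the construction of the transfer operator, which is standard (see \cite{ruelle,s-z}), and then specialize to $s=-2n$. For the properties of determinants that we use, see \cite{simon}.

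For $x\in K$ the polynomial $P-x$ has $m$ distinct real roots. Hence all the critical points of $P$ are real and lie in $K$, and all the critical values are real. Let $D$ be the open disc with diameter $K$. The inverse branches $g_1,\dots,g_m$ of $P$ on $K$ extend holomorphically to $\C\setminus\R$ and to a neighborhood of $\overline D$.

For a compact interval $J$ with interior $J^\circ$, let $\Omega_J=(\C\setminus\R)\cup J^\circ$. The disc with diameter $J$ consists of the points within a fixed hyperbolic distance of the geodesic $J^\circ$ in $\Omega_J$, and this distance does not depend on $J$. Since $g_i$ maps $\Omega_K$ into $\Omega_{g_i(K)}$, the Schwarz--Pick lemma shows that $g_i(D)$ lies in the disc with diameter $g_i(K)$. In particular, $g_i(\overline D)\subset D$.

Let $\varepsilon_i=\pm1$ be the sign of $g_i'$ on $K$. Define $(\varepsilon_ig_i')^s$ on $\overline D$ using the logarithm which is real on $K$. On the Hardy space $H^2(D)$, set
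$$\LL^+_su=\sum_{i=1}^m(\varepsilon_ig_i')^s\,u\circ g_i,\qquad
\LL^-_su=\sum_{i=1}^m\varepsilon_i(\varepsilon_ig_i')^s\,u\circ g_i .$$

\begin{lemma}\label{l:basic}
The operators $\LL_s^\pm$ are trace class, and the functions $Z^\pm(s)=\det(I-\LL_s^\pm)$ are entire. There are constants $C$ and $\rho<1$ such that
\begin{gather*}
\log|Z^\pm(s)|\leq C(1+|s|^2)\quad\text{for all } s,\\
|Z^\pm(s)-1|\leq C\rho^{\Re s}\quad\text{for }\Re s\geq C.
\end{gather*}
Moreover $Z^+=Z$. For $\Re s$ large, $Z^-$ is given by \eqref{eq:Z} with $|\Lambda|^{-s}$ replaced by $(\operatorname{sgn}\Lambda)|\Lambda|^{-s}$.
\end{lemma}

\begin{proof}
Let $z_0$ and $r_0$ be the center and radius of $D$. The functions $e_j=((z-z_0)/r_0)^j$, $j\geq0$, form an orthonormal basis of $H^2(D)$. Since $g_i(\overline D)\subset D$, there is a $\rho_1<1$ with
$$\|\LL_s^\pm e_j\|\leq Ce^{C|s|}\rho_1^j .$$
Thus $\LL_s^\pm$ is an entire family of trace class operators, and its singular values satisfy $\nu_j\leq Ce^{C|s|}\rho_1^j$. Consequently
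$$\log|Z^\pm(s)|\leq\sum_j\log(1+\nu_j)\leq C(1+|s|^2).$$

Each composition $g$ of $p$ inverse branches has a unique fixed point $x\in D$. This point lies in $K$, and $g'(x)=\Lambda^{-1}$. Every fixed point of $P^p$ arises exactly once in this way. The trace of $u\mapsto h\cdot u\circ g$ is $h(x)/(1-g'(x))$ \cite{ruelle}. So $\tr(\LL_s^+)^p$ is the inner sum in \eqref{eq:Z}, and $\tr(\LL_s^-)^p$ is the same sum with the factor $\operatorname{sgn}\Lambda$ inserted.

The $g_i$ contract the hyperbolic metric of $D$ by a uniform factor $\rho<1$, so $|\Lambda|^{-1}\leq\rho^p$. Hence $|\tr(\LL_s^\pm)^p|\leq C(m\rho^{\Re s})^p$ for $\Re s\geq0$. The remaining assertions follow from the expansion $\log\det(I-\LL)=-\sum_p p^{-1}\tr\LL^p$.
\end{proof}

Let $\PP_d$ denote the space of complex polynomials of degree at most $d$.

\begin{lemma}\label{l:finite}
Let $n\geq1$ be an integer. The operator
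$$Lf(x)=\sum_{P(y)=x}P'(y)^{2n}f(y)$$
preserves $\PP_{2n}$, and $Z(-2n)=\det\bigl(I-L|_{\PP_{2n}}\bigr)$.
\end{lemma}

\begin{proof}
On polynomials, $L$ agrees with $\LL^+_{-2n}$. If $f\in\PP_d$, then $Lf$ is a symmetric polynomial in the roots of $P-x$, and hence a polynomial in $x$. The roots are $O(|x|^{1/m})$ as $x\to\infty$, so
$$\deg Lf\leq\frac{2n(m-1)+d}{m}=2n+\frac{d-2n}m.$$
Thus $L$ preserves $\PP_{2n}$, and maps $\PP_d$ into $\PP_{d-1}$ when $d>2n$. It follows that $\det(I-L|_{\PP_d})$ is the same for all $d\geq2n$. If $\Pi_d$ is the orthogonal projection of $H^2(D)$ onto $\PP_d$, then $\Pi_d\LL^+_{-2n}\Pi_d\to\LL^+_{-2n}$ in trace norm. Letting $d\to\infty$ proves the lemma.
\end{proof}

\section{Lower bounds on $Z(-2n)$}

From now on $P$ is as in Theorem \ref{thm:main}. This section is devoted to the following spectral gap, which is the heart of the proof.

\begin{prop}\label{p:gap}
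There is a constant $C$ such that, for every $n\geq1$, the operator $L$ on $\PP_{2n}$ has at least $n+1$ nonzero eigenvalues, counted with algebraic multiplicity, and each nonzero eigenvalue has modulus at least $2^n/C$. In particular,
$$\log|Z(-2n)|\geq n^2\log2-O(n)\qquad\text{as } n\to\infty.$$
\end{prop}

We first normalize $P$. Write $T=T_m$. The function $Z$ and the eigenvalues of $L$ are unchanged by real affine conjugation.

\begin{lemma}\label{l:normal}
After a real affine conjugation, $P=(T-\beta)/\alpha$ with $\alpha,\beta$ real and
\begin{equation}\label{eq:param}
\begin{cases}
\beta=0,\quad 0<\alpha<1,&\text{if } m=2,\\
|\alpha|\cos(\pi/m)+|\beta|<1,&\text{if } m\geq3.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
An admissible quadratic is conjugate to $z^2+c$ with $c<-2$. The substitution $z=\sqrt{2|c|}\,x$ turns this into $T_2/\alpha$ with $\alpha=\sqrt{2/|c|}$.

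An admissible cubic has two distinct real critical points. After moving them to $\pm1/2$, its derivative is a multiple of $T_3'$, so it has the stated form.

Now let $m\geq3$ and $P=(T-\beta)/\alpha$. For $x\in K$ the equation $T(y)=\alpha x+\beta$ has $m$ distinct real roots, which forces $|\alpha x+\beta|<1$. The critical points $\pm\cos(\pi/m)$ of $P$ lie in $K$, and \eqref{eq:param} follows.
\end{proof}

For an affine map $B$, let $C_Bf=f\circ B$. On $\PP_{2n}$ we can now write
\begin{equation}\label{eq:factor}
L=\alpha^{-2n}C_BM,\qquad B(x)=\alpha x+\beta,\qquad Mf(x)=\sum_{T(y)=x}T'(y)^{2n}f(y).
\end{equation}
The degree count in Lemma \ref{l:finite} shows that $M$ preserves $\PP_{2n}$. We shall bound the inverses of the factors in \eqref{eq:factor} separately, using the norm
$$\Bigl\|\sum_{j=0}^{2n}c_j(1+x)^j(1-x)^{2n-j}\Bigr\|=\sum_{j=0}^{2n}|c_j|.$$
Set $w(x)=(1+x)/(1-x)$. Division by $(1-x^2)^n$ identifies $\PP_{2n}$ with the span of $w^{-n},\dots,w^n$, and our norm becomes the sum of the moduli of the coefficients. The reflection $x\mapsto-x$ exchanges $w$ and $w^{-1}$, so it is an isometry.

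Let $W\subset\PP_{2n}$ be the subspace of polynomials divisible by $(1+x)^n$. It corresponds to the span of $1,w,\dots,w^n$.

\begin{lemma}\label{l:affine}
Let $A(x)=ax+b$ with $a,b\in\R$ and $a\neq0$. Then on $\PP_{2n}$
$$\|a^{2n}C_A^{-1}\|\leq\max(1,|a|+|b|)^{2n}.$$
If $a=1+b$, then $C_A$ preserves $W$, and the norm of $a^{2n}C_A^{-1}$ on $W$ is at most $\max(1,|1+2b|)^n$.
\end{lemma}

\begin{proof}
Applied to a basis element, $a^{2n}C_A^{-1}$ replaces each factor $1\pm x$ by $t_\pm\pm x$, where $t_\pm=a\mp b$. We have
$$t\pm x=\frac{t\pm1}2(1+x)+\frac{t\mp1}2(1-x),$$
and for real $t$ the moduli of the two coefficients add up to $\max(1,|t|)$. Multiplying out gives the first bound.

If $a=1+b$, then $t_+=1$ and $t_-=1+2b$. The factors $1+x$ are unchanged, and a basis element of $W$ contains at most $n$ factors $1-x$.
\end{proof}

The next lemma treats the model operator $M$.

\begin{lemma}\label{l:cheb}
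Let $q>1$. There is a constant $C$, depending only on $q$ and $m$, with the following property. For every $n$ and every $h\in W$ there is an $f\in W$ such that
$$Mf=h,\qquad \|f\|\leq Cq^nm^{-2n}\|h\|.$$
\end{lemma}

\begin{proof}
For a rational function $g$, set $Sg(x)=\sum_{T(y)=x}g(y)$. The identity $(1-y^2)T'(y)^2=m^2(1-T(y)^2)$ gives
\begin{equation}\label{eq:MS}
\frac{Mf}{(1-x^2)^n}=m^{2n}\,S\Bigl(\frac{f}{(1-y^2)^n}\Bigr).
\end{equation}
So it suffices to find, for each $0\leq j\leq n$, a polynomial $g$ in $w$ of degree at most $j$ such that $Sg=w^j$ and the moduli of the coefficients of $g$ add up to at most $Cq^n$.

Let $H=(w\circ T)^j$. Let $H_1$ be its principal part at $y=1$, a polynomial in $1/(y-1)$ with no constant term, and set
$$g=H_1+(-1)^j/m.$$
Since $T'(1)=m^2\neq0$, the pole of $H$ at $1$ has order $j$. Thus $g$ is a polynomial in $w$ of degree at most $j$.

We check that $Sg=w^j$. The rational function $Sg-w^j$ has no finite pole except possibly at $x=T(1)=1$. As $x\to1$, exactly one root $y$ of $T(y)=x$ tends to $1$. For this root, $g(y)-w(x)^j=g(y)-H(y)$ stays bounded, and $g$ stays bounded at the other roots. So $Sg-w^j$ has no finite pole. It tends to $0$ at infinity, because $w(\infty)=-1$ and $g(\infty)=(-1)^j/m$. Hence it vanishes identically.

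To estimate $g$, choose $\tau>0$ with $\coth^2(m\tau/2)\leq q^{1/2}$. Let $\Gamma$ be the positively oriented boundary of
$$\{\cos\theta:\ |\Re\theta|\leq\pi/(2m),\ |\Im\theta|\leq\tau\}.$$
This set lies in the half plane $\Re y\geq\cos(\pi/(2m))>0$. It contains $1$ in its interior and contains no other solution of $T(y)=1$. We have $w(T(\cos\theta))=\cot^2(m\theta/2)$. This has modulus $1$ when $\Re\theta=\pm\pi/(2m)$, and modulus at most $\coth^2(m\tau/2)$ when $\Im\theta=\pm\tau$. Therefore $|H|\leq q^{n/2}$ on $\Gamma$. For $y$ on the imaginary axis it follows that
$$|H_1(y)|=\Bigl|\frac1{2\pi i}\int_\Gamma\frac{H(\zeta)}{y-\zeta}\,d\zeta\Bigr|\leq Cq^{n/2}.$$
The imaginary axis, together with $\infty$, is the circle $|w|=1$. So each of the at most $n+1$ coefficients of $g$ is bounded by $Cq^{n/2}$, and their moduli add up to at most $C(n+1)q^{n/2}\leq C'q^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gap}]
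We use Lemma \ref{l:cheb} with $q=9/8$.

\emph{Odd $m$.} Here $T$ is odd, so $M$ commutes with the reflection $x\mapsto-x$. Every $h\in\PP_{2n}$ can be written as $h_1+h_2$, where $h_1$ and the reflection of $h_2$ lie in $W$ and $\|h\|=\|h_1\|+\|h_2\|$. By Lemma \ref{l:cheb}, $M$ is therefore surjective. Hence it is invertible, with $\|M^{-1}\|\leq Cq^nm^{-2n}$.

By \eqref{eq:param}, $|\alpha|+|\beta|<1/\cos(\pi/m)\leq2$. From \eqref{eq:factor} and Lemma \ref{l:affine} we obtain
$$\|L^{-1}\|\leq Cq^n(4/m^2)^n\leq C2^{-n}.$$
Thus all $2n+1$ eigenvalues of $L$ have modulus at least $2^n/C$.

\emph{Even $m$.} Let $V\subset\PP_{2n}$ be the subspace of even polynomials, and let $E:\PP_{2n}\to V$ take the even part. Then $\|E\|\leq1$ and $\dim V=\dim W=n+1$. Under our identification $Ew^j=(w^j+w^{-j})/2$, so $E:W\to V$ is an isometric isomorphism.

Since $T$ is even, $M=ME$. Since $T(\pm1)=1$, the right side of \eqref{eq:MS} has no pole at $x=-1$, so the range of $M$ lies in $W$. Replacing $f$ by $Ef$ in Lemma \ref{l:cheb}, we see that $M:V\to W$ is surjective. Hence it is invertible, and its inverse has norm at most $Cq^nm^{-2n}$.

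We have $L=(\alpha^{-2n}C_BM)E$. So the nonzero eigenvalues of $L$, with their algebraic multiplicities, are those of
$$L_0=\alpha^{-2n}EC_BM:V\to V.$$
Note that $|\beta|<1$ by \eqref{eq:param}. Write $B=B_2\circ B_1$, where
$$B_1(x)=\gamma x,\qquad \gamma=\frac{\alpha}{1+\beta},\qquad B_2(x)=(1+\beta)x+\beta .$$
Then $C_B=C_{B_1}C_{B_2}$, and $C_{B_1}$ commutes with $E$. Thus
\begin{equation}\label{eq:L0}
L_0=\bigl(\gamma^{-2n}C_{B_1}\bigr)\,E\,\bigl((1+\beta)^{-2n}C_{B_2}\bigr)\,M .
\end{equation}
Read from right to left, these four factors are isomorphisms $V\to W\to W\to V\to V$. By Lemma \ref{l:affine},
$$\|L_0^{-1}\|\leq Cq^nm^{-2n}\max(1,|\gamma|)^{2n}\max(1,|1+2\beta|)^n .$$
If $m=2$, both maxima equal $1$, and the bound is $C(q/4)^n$. If $m\geq4$, then \eqref{eq:param} gives $|\alpha|<\sqrt2\,(1-|\beta|)$. So $|\gamma|<\sqrt2$ and $|1+2\beta|<3$, and the bound is at most $C(6q/16)^n$. In either case $\|L_0^{-1}\|\leq C2^{-n}$, so all $n+1$ eigenvalues of $L_0$ have modulus at least $2^n/C$.

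Finally, by Lemma \ref{l:finite}, $Z(-2n)=\prod(1-\mu)$, where $\mu$ runs over the nonzero eigenvalues of $L$. For large $n$ each factor has modulus at least $2^{n-1}/C>1$, and there are at least $n+1$ factors.
\end{proof}

The same factorization proves \eqref{eq:value}. Let $m=2$, so that $\beta=0$ and $\gamma=\alpha=\sqrt{2/|c|}$. The operator $S$ is triangular on $1,w,\dots,w^n$, with diagonal entries $2,4,4^2,\dots,4^n$. By \eqref{eq:MS},
$$\det(EM|_V)=\det(M|_W)=2\cdot2^{3n(n+1)}.$$
The first factor in \eqref{eq:L0} has determinant $\alpha^{-n(n+1)}$ on $V$. Hence $\det L_0=2(32|c|)^{n(n+1)/2}$. Now \eqref{eq:value} follows from Proposition \ref{p:gap} and the identity
$$Z(-2n)=(-1)^{n+1}\det L_0\,\prod(1-\mu^{-1}).$$

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:cubic}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{l:basic}, the function $Z$ satisfies hypotheses (1) and (2) of Proposition \ref{p:complex}. By Proposition \ref{p:gap}, it satisfies hypothesis (3). This gives the lower bound, including the statement about the sector. The upper bound follows from Lemma \ref{l:basic} and Jensen's formula, applied at a real point at which $|Z|\geq1/2$.
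\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Each multiplier $\Lambda$ is real with $|\Lambda|>1$, so
$$\frac{|\Lambda|^{-s}}{|1-\Lambda^{-1}|^2}=\sum_{j=0}^\infty\frac{(\operatorname{sgn}\Lambda)^j\,|\Lambda|^{-s-j}}{1-\Lambda^{-1}} .$$
Inserting this in \eqref{eq:Ztilde} and using Lemma \ref{l:basic}, we find that for $\Re s$ large
$$\widetilde Z(s)=\prod_{j=0}^\infty Z(s+2j)\,Z^-(s+2j+1).$$
By the same lemma, the factors are entire and the product converges locally uniformly on $\C$. So the identity holds for all $s$, and the zeros of $\widetilde Z$ are those of the factors, with multiplicities added.

For $0\leq j\leq r/4$, the factor $Z(s+2j)$ has at least $N(r/2)$ zeros in $|s|\leq r$. Therefore $\widetilde N(r)\geq(r/4)N(r/2)$, and the lower bound follows from Theorem \ref{thm:main}.

For the upper bound, which is due to Christianson \cite{christianson}, note that only $O(r)$ of the factors can vanish in $|s|\leq r$. By Lemma \ref{l:basic} and Jensen's formula, each of them has $O(r^2)$ zeros there.
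\end{proof}

\end{document}
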